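\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\io}{\iota}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Ld}{L^2_{dr}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Bubbling for the radial $4d$ cubic wave equation]
{A short proof of bubbling for the radial focusing $4d$ energy-critical wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C\^ote, Kenig, Lawrie and Schlag showed that a radial solution of the focusing
cubic wave equation in $1+4$ dimensions that stays bounded in the energy space
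splits, along some sequence of times, into rescaled ground states and radiation.
They also showed that the splitting holds at all times when the norm inside the
light cone leaves room for at most one ground state. We give a short proof of
these results. Gronwall's inequality along characteristics produces the radiation
and empties the self-similar region, and one family of virial identities does the
rest. The argument needs no flux positivity, dispersive profile decomposition,
channels of energy, modulation theory, or rigidity theorem for compact solutions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem and its history}

This paper concerns radial solutions in $\R^{1+4}$ of the equation
\begin{equation}\label{nlw}
u_{tt}-u_{rr}-\frac3r u_r=u^3,\qquad \vec u(t):=(u(t),u_t(t))\in\HH,
\end{equation}
where $\HH$ denotes the radial pairs in $\dot H^1\times L^2(\R^4)$. We write
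\[
E_{r_1}^{r_2}(\vec u)=\int_{r_1}^{r_2}
\Big(\frac12u_t^2+\frac12u_r^2-\frac14u^4\Big)r^3\,dr,\qquad E=E_0^\infty .
\]
Both the equation and the energy $E$ are preserved by the scaling
$u\mapsto\la^{-1}u(t/\la,r/\la)$.

We recall the local theory; see~\cite{KM}. Data in $\HH$ determine a unique
maximal solution $\vec u\in C((T_-,T_+);\HH)$ with $u\in L^3_tL^6_x$ on compact
time intervals. Its energy is constant. The time of existence is bounded below
on compact subsets of $\HH$, and small data give global solutions that remain
small. A solution is of \emph{type~II} if
\[
\sup_{0\le t<T_+}\|\vec u(t)\|_{\HH}<\infty .
\]
The ground state and its rescalings,
\[
W(r)=\Big(1+\frac{r^2}{8}\Big)^{-1},\qquad W_\la(r)=\la^{-1}W(r/\la),
\]
are stationary solutions, and they optimize the Sobolev inequality~\cite{Au,Ta}.
Hillairet and Rapha\"el~\cite{HR} constructed type-II solutions of~\eqref{nlw}
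that blow up by concentrating $W$. In dimension three such solutions had been
found by Krieger, Schlag and Tataru~\cite{KST}.

Soliton resolution asserts that every type-II solution is asymptotically a sum of
such bubbles and radiation. For radial solutions in dimension three, Duyckaerts,
Kenig and Merle proved it first along a sequence of times~\cite{DKM2} and then for
all times~\cite{DKM3}. For~\eqref{nlw}, C\^ote, Kenig, Lawrie and
Schlag~\cite{CKLS} proved it along a sequence, and for all times under a size
condition. Jia and Kenig~\cite{JK} then found a way around the exterior energy
estimates used in~\cite{CKLS}. The sequential result without symmetry is due to
Duyckaerts, Jia, Kenig and Merle~\cite{DJKM}. The size condition was eventually
removed, by much longer arguments, by Duyckaerts, Kenig, Martel and
Merle~\cite{DKMM}, and in all dimensions $d\ge4$ by Jendrej and Lawrie~\cite{JL}.

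\subsection{Statements of the results}

We give a new proof of the four main theorems of~\cite{CKLS}, and we keep their
numbering. For positive sequences, $a_n\ll b_n$ stands for $a_n/b_n\to0$. The
first two theorems describe finite time blow-up.

\begin{thm}[Blow-up solutions]\label{bu}
Let $\vec u$ be a type-II solution of~\eqref{nlw} with $T_+=1$. There are
$(v_0,v_1)\in\HH$, times $t_n\to1$, an integer $J_0\ge1$, signs $\io_j$, and scales
$\la_{1,n}\ll\dots\ll\la_{J_0,n}\ll1-t_n$ for which
\[
\vec u(t_n)=\sum_{j=1}^{J_0}(\io_jW_{\la_{j,n}},0)+(v_0,v_1)+o_{\HH}(1).
\]
Moreover,
\[
\lim_{t\to1}E_0^{1-t}(\vec u(t))=J_0E(W,0),\qquad
E(\vec u)=J_0E(W,0)+E(v_0,v_1).
\]
\end{thm}

\begin{thm}[Blow-up with one bubble]\label{bu2}
In the setting of Theorem~\ref{bu}, assume that
\[
\limsup_{t\to1}\|\na u(t)\|_{L^2(r<1-t)}^2<2\|\na W\|_{L^2}^2 .
\]
Then there are a sign $\io$ and a positive function $\la(t)=o(1-t)$ for which
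\[
\vec u(t)=(\io W_{\la(t)},0)+(v_0,v_1)+o_{\HH}(1)\quad\text{as }t\to1 .
\]
\end{thm}

For global solutions the radiation is a \emph{free wave}, that is, a solution
$\vec v_L\in C(\R;\HH)$ of $\Box v_L=0$.

\begin{thm}[Global solutions]\label{gl}
Let $\vec u$ be a type-II solution of~\eqref{nlw} with $T_+=\infty$. There are a
free wave $\vec v_L$, times $t_n\to\infty$, an integer $J_0\ge0$, signs $\io_j$,
and scales $\la_{1,n}\ll\dots\ll\la_{J_0,n}\ll t_n$ for which
\[
\vec u(t_n)=\sum_{j=1}^{J_0}(\io_jW_{\la_{j,n}},0)+\vec v_L(t_n)+o_{\HH}(1).
\]
Moreover, $E(\vec u)=J_0E(W,0)+\frac12\|\vec v_L(0)\|_\HH^2$. For every $A$ both
limits in
\begin{equation}\label{quant}
\lim_{t\to\infty}E_0^{t-A}(\vec u(t))=J_0E(W,0)
+\frac12\lim_{t\to\infty}\|\vec v_L(t)\|^2_{\HH(r<t-A)}
\end{equation}
exist and the equality holds. The last term tends to $0$ as $A\to\infty$.
\end{thm}

\begin{thm}[Global solutions with at most one bubble]\label{gl2}
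In the setting of Theorem~\ref{gl}, assume that for some $A>0$,
\[
\limsup_{t\to\infty}\|\na u(t)\|_{L^2(r<t-A)}^2<2\|\na W\|_{L^2}^2 .
\]
Then either $\|\vec u(t)-\vec v_L(t)\|_\HH\to0$, or there are a sign $\io$ and a
positive function $\la(t)=o(t)$ for which
\[
\vec u(t)=(\io W_{\la(t)},0)+\vec v_L(t)+o_{\HH}(1)\quad\text{as }t\to\infty .
\]
\end{thm}

\begin{rem}
The solutions in~\cite{CKLS} are assumed smooth. As in~\cite{JK}, we do not need
this. The size conditions in Theorems~\ref{bu2} and~\ref{gl2} are used only to
show that $J_0\le1$.
\end{rem}

\begin{rem}
The arXiv version of~\cite{CKLS} states~\eqref{quant} for each $A>0$ without its
last term. That term cannot be dropped for fixed $A$. Indeed, a small nonzero
solution has $J_0=0$ and $\vec v_L\ne0$, and delaying it by a long time places a
positive part of the energy of $\vec v_L$ in $\{r<t-A\}$. The quantized value
$J_0E(W,0)$ is obtained by letting $A\to\infty$.
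\end{rem}

\subsection{Comments on the proofs}

Three things have to be shown.
\begin{itemize}
\item[(1)] The solution has a radiation term, and no energy remains in the
self-similar region.
\item[(2)] Along a sequence of times, the rest of the solution is a sum of bubbles.
\item[(3)] If there is only one bubble, the decomposition persists at all times.
\end{itemize}

In~\cite{CKLS}, the radiation of a global solution is extracted with the profile
decomposition of Bahouri and G\'erard~\cite{BG}, following~\cite{DKM2}. The
self-similar region is treated with the flux method for wave maps~\cite{CTZ,STZ}.
The flux has a sign only where $ru$ is small, which forces an induction over
cones, and blow-up and global solutions need separate arguments. Step (2) uses
profiles again, together with the exterior energy bound of~\cite{CKS}. Step (3)
uses a minimization over profile decompositions~\cite{DKM4} and the
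classification of compact solutions~\cite{DKM1}. The most economical route to (1)
and (2) that we know in the literature is that of~\cite{JK}, as presented for all
$d\ge4$ in~\cite{JL}. It replaces the exterior energy bound by a second virial
identity, and keeps the flux method and the profile decomposition.

Our main simplification is in (1), which is proved in Section~\ref{ext}. The
function $r^{3/2}u$ solves a $1d$ wave equation whose source is at most
$Cr^{-3/2}|ru|$. This source is integrable along light rays, so the radiation
field exists at once. Under rescaling, the data and the radiation field disappear
because they lie in $L^2$. The limiting amplitude of $ru$ therefore satisfies a
homogeneous Volterra inequality, and so it vanishes. No sign or smallness is
needed, and one argument covers both kinds of solutions. Radiation fields go back
to Friedlander~\cite{Fr}, and Shen~\cite{Sh} obtained them by integrating along
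characteristics for radial subcritical equations. The cubic term is also treated
as a potential of size $r^{-2}$ in~\cite{DKM5}. We have not found the Volterra
argument for the self-similar region in earlier work.

For (2), in Section~\ref{seq}, we use the idea of Jia and Kenig~\cite{JK} that two
virial identities should be exploited together. We merge them into one, and the
good times are then the maximum points of a function of one variable. The bubbles
are extracted in $H^1(\R)$ by the standard procedure of Lions~\cite{Li} and
Struwe~\cite{St}.

For (3), in Section~\ref{one}, we integrate a virial identity over an excursion
away from $W$. This is a no-return argument in the tradition of~\cite{DM,KNS,JL}.
In particular, measuring the excursion by $\|\na u\|_2^2-\|\na W\|_2^2$ is an idea
of Duyckaerts and Merle~\cite{DM}, and a cutoff radius that grows with its
duration appears in~\cite{KNS}. Those papers use modulation theory near $W$, as
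does the recent nonradial one-bubble theorem of Chen, Holmer and Shen~\cite{CHS}.
We use the Bianchi--Egnell inequality~\cite{BE} at the two ends of the excursion,
and we never track a scale in between.

Apart from textbook analysis, the proofs rely only on the local theory recalled
above and, in Section~\ref{one}, on the Bianchi--Egnell inequality.

\subsection{Notation}

Integrals over $\R^4$ are divided by $|\mathbb S^3|$, so the norms $\|\cdot\|_p$,
$L^2(r<a)$ and $\HH(r<a)$ are taken with respect to $r^3\,dr$. We write $\Ld(a,b)$
when the measure is $dr$. We set
\[
N:=\|\na W\|_2^2=\|W\|_4^4=4E(W,0),
\]
and denote the free wave group, which is unitary on $\HH$, by $S(t)$.

As in~\cite{JL}, we reverse time in the blow-up case. Thus $\vec u$ is a solution,
bounded in $\HH$, on an interval $I_*$, and we study it as $t\to t_*$, where
\[
I_*=(0,1],\ \ t_*=0\quad\text{(blow-up)},\qquad\text{or}\qquad
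I_*=[0,\infty),\ \ t_*=\infty\quad\text{(global)}.
\]
In both cases the light cone is $\{r=t\}$. Constants depend only on
$\sup_{I_*}\|\vec u\|_\HH$ and may change from line to line. We put
\[
e=u_t^2+u_r^2+\frac{u^2}{r^2},\qquad
\E_{r_1}^{r_2}(t)=\int_{r_1}^{r_2}e(t,r)\,r^3\,dr .
\]
Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. The \emph{interior part} of the solution is
\[
\vec b(t)=(b_0(t),b_1(t)):=\chi(4r/t)\,\vec u(t).
\]
It equals $\vec u(t)$ for $r\le t/4$ and vanishes for $r\ge t/2$. By Hardy's
inequality it is bounded and continuous in $\HH$ for $t>0$.

\section{Preliminaries}

\subsection{Two changes of variables}\label{cov}

For radial $f\in\dot H^1(\R^4)$ let $\tilde f(s)=e^sf(e^s)$. Direct computation
gives
\begin{equation}\label{log}
\|\na f\|_2^2=\|\tilde f\|^2_{H^1(\R)},\qquad
\|f/r\|_2=\|\tilde f\|_{L^2(\R)},\qquad
\|f\|_4=\|\tilde f\|_{L^4(\R)} .
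\end{equation}
In particular,
\begin{equation}\label{hardy}
\|f/r\|_2\le\|\na f\|_2,\qquad \|rf\|_\infty\le\|\na f\|_2 .
\end{equation}
Dilations become translations: with $Q:=\widetilde W$, the function $W_\la$
corresponds to $Q(\cdot-\log\la)$.

\begin{lem}\label{stat}
The nonzero radial solutions $U\in\dot H^1$ of $-\Delta U=U^3$ are the $\pm W_\la$.
\end{lem}

\begin{proof}
The function $\varphi=\tilde U\in H^1(\R)$ solves $-\varphi''+\varphi=\varphi^3$.
Hence $\varphi$ and $\varphi'$ vanish at infinity, and
$(\varphi')^2=\varphi^2-\varphi^4/2$. At a maximum point of $|\varphi|$ we get
$\varphi'=0$ and $\varphi=\pm\sqrt2$. By uniqueness for the ODE, $\varphi$ is a
translate of $\pm Q$.
\end{proof}

The \emph{null components} of $(f_0,f_1)\in\HH$ are
\[
p=r^{3/2}f_1+\p_r(r^{3/2}f_0),\qquad q=r^{3/2}f_1-\p_r(r^{3/2}f_0).
\]
Integration by parts gives
$\int_0^\infty|\p_r(r^{3/2}f_0)|^2dr=\|\na f_0\|_2^2-\frac34\|f_0/r\|_2^2$.
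By~\eqref{hardy}, the map $(f_0,f_1)\mapsto(p,q)$ is therefore an isomorphism of
$\HH$ onto $\Ld(0,\infty)^2$. It is inverted by
\begin{equation}\label{inv}
r^{3/2}f_0(r)=\frac12\int_0^r(p-q),\qquad r^{3/2}f_1=\frac12(p+q).
\end{equation}

\subsection{Variational estimates}

This subsection is used only in Section~\ref{one}. The theorem of Bianchi and
Egnell~\cite{BE} provides $c>0$ such that every $f\in\dot H^1(\R^4)$ satisfies
\begin{equation}\label{BE}
\|\na f\|_2^2-N^{1/2}\|f\|_4^2\ \ge\
c\inf_{a\in\R,\ \la>0,\ z\in\R^4}\|\na(f-aW_\la(\cdot-z))\|_2^2 .
\end{equation}
It contains the sharp Sobolev inequality $\|f\|_4^4\le\|\na f\|_2^4/N$.

\begin{lem}\label{var}
For $(f_0,f_1)\in\HH$ let $y=\|\na f_0\|_2^2-N$, $\nu=4E(f_0,f_1)-N$, and
$d=|y|+|\nu|^{1/2}$. Then $\|f_1\|_2\le Cd$. If $|y|\le N/2$, then also
\[
\inf_{\io=\pm1,\ \la>0}\|\na(f_0-\io W_\la)\|_2\le Cd .
\]
\end{lem}

\begin{proof}
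Let $D=\|\na f_0\|_2^4/N-\|f_0\|_4^4\ge0$. Expanding the energy gives
\[
2\|f_1\|_2^2+D=y^2/N+\nu\le Cd^2 ,
\]
which proves the first bound. If $|y|\le N/2$, the left side of~\eqref{BE} with
$f=f_0$ is at most $2D$.

Since $f_0$ is radial, we may restrict the infimum to $z=0$ at the cost of a
constant. To see this, let $U_z=aW_\la(\cdot-z)$. Then
$\|\na(U_z-U_0)\|_2^2=2a^2(N-(W*W^3)(z/\la))$. This is nondecreasing in $|z|$,
because a convolution of radially decreasing functions is radially decreasing.
As $f_0$ is even, it follows that
\[
\|\na(U_z-U_0)\|_2\le\|\na(U_z-U_{-z})\|_2\le2\|\na(f_0-U_z)\|_2 .
\]
Thus $\inf_{a,\la}\|\na(f_0-aW_\la)\|_2\le Cd$. Finally, the triangle inequality
gives $\big||a|-1\big|\le C(|y|+\|\na(f_0-aW_\la)\|_2)$, so $a$ can be replaced by
its sign.
\end{proof}

\subsection{Local energy and virial estimates}

By~\eqref{hardy}, $|ru|\le C$ on $I_*\times(0,\infty)$. The multiplier identities
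below hold in integrated form for every solution in $\HH$. Indeed,
$u^3\in L^1_tL^2_x$ locally in time, so one can smooth the data and the source in
$\Box u=u^3$ and pass to the limit.

\begin{lem}\label{fsp}
If $0<R<R'$, $t',t\in I_*$, and $0\le t-t'\le R/2$, then
$\E_R^{R'}(t)\le C\,\E_{R/2}^{R'+R/2}(t')$.
\end{lem}

\begin{proof}
We have
$\p_t(r^3e)-\p_r(2r^3u_tu_r)=2r^3u_t(u^3+u/r^2)\le Cr^2e$ and $2|u_tu_r|\le e$.
So the integral of $r^3e$ over $R/2+(\tau-t')\le r\le R'+R/2-(\tau-t')$ grows with
$\tau$ at an exponential rate of at most $C/R$.
\end{proof}

For an integer $k\ge2$ and $R>0$ define
\begin{align*}
V_{k,R}(t)&=-\int_0^\infty\chi(r/R)\,u_t\,\big(k(ru_r+u)+u\big)\,r^3\,dr,\\
F_k(t)&=(k-1)\|b_1(t)\|_2^2+\|\na b_0(t)\|_2^2-\|b_0(t)\|_4^4 .
\end{align*}

\begin{lem}\label{vir}
We have $|V_{k,R}|\le CkR$, and for $t\ge4R$,
\[
|V_{k,R}'(t)-F_k(t)|\le Ck\,\E_R^{t/2}(t).
\]
\end{lem}

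\begin{proof}
The first bound follows from the Cauchy--Schwarz inequality and~\eqref{hardy}. For
the second, equation~\eqref{nlw} gives
\begin{align*}
\p_t\big(r^3u_t(ru_r+u)\big)&=-r^3u_t^2
+\p_r\Big(\frac{r^4}{2}(u_t^2+u_r^2)+\frac{r^4}{4}u^4+r^3uu_r\Big),\\
\p_t\big(r^3u_tu\big)&=r^3(u_t^2-u_r^2+u^4)+\p_r(r^3uu_r).
\end{align*}
The quantities under $\p_r$ are $O(r^4e)$. Multiplying by $-\chi(r/R)$ and
integrating, we find
\[
V_{k,R}'=\int_0^R\big((k-1)u_t^2+u_r^2-u^4\big)r^3\,dr+O(k\,\E_R^{2R}).
\]
The integral differs from $F_k$ by $O(k\,\E_R^{t/2})$, since $\vec b=\vec u$ for
$r\le R$ and $\vec b=0$ for $r\ge t/2$.
\end{proof}

\section{Self-similar and exterior regions}\label{ext}

In this section we determine the solution outside every cone $r\le\alpha t$.

\begin{thm}\label{main ext}
The following hold as $t\to t_*$.
\begin{itemize}
\item[(a)] $\E_{\alpha t}^{\beta t}(t)\to0$ for all $0<\alpha<\beta<1$. In
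particular, $\|\vec b(t)\|_{\HH(r>\alpha t)}\to0$ for all $\alpha>0$.
\item[(b)] If $t_*=0$, then $\vec u(t)-\vec b(t)$ converges in $\HH$ to some
$(v_0,v_1)$. Both $E(\vec b(t))$ and $E_0^t(\vec u(t))$ converge to
$E_*:=E(\vec u)-E(v_0,v_1)$.
\item[(c)] If $t_*=\infty$, there is a free wave $\vec v_L$ with
$\vec u(t)-\vec b(t)-\vec v_L(t)\to0$ in $\HH$, and $E(\vec b(t))$ converges to
$E_*:=E(\vec u)-\frac12\|\vec v_L(0)\|_\HH^2$. There is also $g\in L^2(\R)$ such
that for every $A$,
\[
E_0^{t-A}(\vec u(t))\to E_*+\frac14\int_A^\infty g^2,\qquad
\|\vec v_L(t)\|^2_{\HH(r<t-A)}\to\frac12\int_A^\infty g^2 .
\]
\end{itemize}
\end{thm}

\subsection{Reduction to a $1d$ equation}

Let $\psi=ru$ and $w=r^{3/2}u$, and let $p=w_t+w_r$ and $q=w_t-w_r$ be the null
components of $\vec u(t)$. In $r>0$, equation~\eqref{nlw} becomes
\[
(\p_t-\p_r)p=(\p_t+\p_r)q=G:=r^{-3/2}\Big(\psi^3-\frac34\psi\Big).
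\]
The function $\psi$ is continuous and bounded there. All that we use about $G$ is
\begin{equation}\label{G}
|G|\le Cr^{-3/2}|\psi|\le Cr^{-3/2}.
\end{equation}
When $t_*=0$ we set $\psi=G=0$ for $t>1$. We now define data for $p$ and $q$ at
both ends of $I_*$.

If $t_*=\infty$, let $p_0,q_0,w_0$ be the values of $p,q,w$ at $t=0$. If $t_*=0$,
integrating~\eqref{G} along characteristics shows that $p(t,\cdot-t)$ and
$q(t,\cdot+t)$ converge in $\Ld(\delta,\infty)$ as $t\to0$, for every $\delta>0$.
Since $\vec u$ is bounded, the limits $p_0,q_0$ lie in $\Ld(0,\infty)$. We let
$(v_0,v_1)\in\HH$ have these null components and put $w_0=r^{3/2}v_0$. Then
$(p,q)(t)\rightharpoonup(p_0,q_0)$ weakly in $\Ld(0,\infty)^2$, and
by~\eqref{inv}, $w(t)\to w_0$ locally uniformly.

If $t_*=0$, let $g(x)=q(1,1-x)$ for $x<1$ and $g(x)=0$ for $x\ge1$. If
$t_*=\infty$, let $g(x)=\lim_{t\to\infty}q(t,t-x)$. This limit exists in
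$L^2_{\rm loc}(\R)$ because $r^{-3/2}$ is integrable at infinity. In both cases
$g\in L^2(\R)$, again because $\vec u$ is bounded.

For each $t\in I_*$ and almost every $r>0$ we then have
\begin{align}
p(t,r)&=p_0(r+t)+\int_0^tG(\s,r+t-\s)\,d\s,\label{p}\\
q(t,r)&=q_0(r-t)+\int_0^tG(\s,r-t+\s)\,d\s\qquad\text{if }r>t,\label{q1}\\
q(t,r)&=g(t-r)-\int_t^\infty G(\s,r-t+\s)\,d\s.\label{q2}
\end{align}
These formulas reduce Theorem~\ref{main ext} to a pointwise statement, whose proof
is deferred to Section~\ref{volterra}.

\begin{prop}\label{amp}
For all $t,r>0$ we have $\psi(ht,hr)\to0$ as $h\to t_*$.
\end{prop}

\subsection{Proposition~\ref{amp} implies Theorem~\ref{main ext}}

Fix $\alpha\in(0,1)$. Put $r=t\rho$ in~\eqref{p}--\eqref{q2}, substitute
$\s\mapsto t\s$, and multiply by $t^{1/2}$. By~\eqref{G}, the three integrals are
then bounded by $C\rho^{-3/2}$, $C(\rho-1)^{-3/2}$ and $C\rho^{-1/2}$ respectively.
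By Proposition~\ref{amp} and dominated convergence in $\s$, they tend to $0$ for
each $\rho$ as $t\to t_*$. Dominated convergence in $\rho$ now gives
\begin{multline}\label{L2}
\|p(t)-p_0(\cdot+t)\|_{\Ld(\alpha t,\infty)}
+\|q(t)-q_0(\cdot-t)\|_{\Ld(2t,\infty)}\\
+\|q(t)-g(t-\cdot)\|_{\Ld(\alpha t,2t)}
+\int_{\alpha t}^{2t}\psi^2(t,r)\,\frac{dr}{r}\ \longrightarrow\ 0 .
\end{multline}

We will use repeatedly that an $L^2$ function has vanishing norm on
$(c_1t,c_2t)$, for fixed $0<c_1<c_2$, both as $t\to0$ and as $t\to\infty$. For
instance, it shows that $\|p(t)\|_{\Ld(\alpha t,2t)}\to0$. Since
\[
r^{3/2}u_t=\tfrac12(p+q),\qquad
r^{3/2}u_r=\tfrac12(p-q)-\tfrac32r^{-1/2}\psi,\qquad r^3u^4\le C\psi^2/r,
\]
it follows that, uniformly for $\alpha t\le r_1\le r_2\le2t$,
\begin{equation}\label{annulus}
\E_{r_1}^{r_2}(t)=\frac12\int_{t-r_2}^{t-r_1}g^2+o(1),\qquad
E_{r_1}^{r_2}(\vec u(t))=\frac14\int_{t-r_2}^{t-r_1}g^2+o(1).
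\end{equation}
This proves (a).

Let $\vec c=(c_0,c_1)=\vec u-\vec b$. The supports of $\vec b(t)$ and $\vec c(t)$
overlap only in $t/4\le r\le t/2$, where (a) applies. Hence
\begin{equation}\label{split}
E(\vec u)=E(\vec b(t))+E(\vec c(t))+o(1),\qquad
E(\vec b(t))=E_0^{t/4}(\vec u(t))+o(1).
\end{equation}
By (a) and~\eqref{L2}, the null components of $\vec c(t)$ are
\begin{equation}\label{c}
\big(p_0(r+t),\ g(t-r)\mathbf 1_{r<2t}+q_0(r-t)\mathbf 1_{r>2t}\big)+o(1)
\quad\text{in }\Ld(0,\infty)^2 .
\end{equation}

If $t\to0$, the pair~\eqref{c} converges to $(p_0,q_0)$, so $\vec c(t)\to(v_0,v_1)$.
Together with~\eqref{annulus} and~\eqref{split}, this proves (b).

If $t\to\infty$, the pair~\eqref{c} equals $(0,g(t-r))+o(1)$, and we find $\vec v_L$
by Cook's method. For $\gamma\in C_c^\infty(\R)$ and $t$ large, let
$z(t,r)=r^{-3/2}\gamma(t-r)$. The null components of $\vec z(t)$ are
$(0,2\gamma'(t-r))$, so
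\[
\limsup_{t\to\infty}\|\vec c(t)-\vec z(t)\|_\HH\le C\|g-2\gamma'\|_{L^2(\R)} .
\]
The right side can be made arbitrarily small, because derivatives of test
functions are dense in $L^2(\R)$. Also $\Box z=\frac34r^{-7/2}\gamma(t-r)$ has norm
$\|\Box z(t)\|_2=O(t^{-2})$, so $S(-t)\vec z(t)$ converges by Duhamel's formula.
Therefore $S(-t)\vec c(t)$ is Cauchy. Calling its limit $\vec v_L(0)$, we obtain
$\vec c(t)-\vec v_L(t)\to0$. Since $\|z(t)\|_4\to0$, we also have
$\|c_0(t)\|_4\to0$, and so $E(\vec c(t))\to\frac12\|\vec v_L(0)\|_\HH^2$. The
remaining limits in (c) follow from~\eqref{split} and from~\eqref{annulus} with
$r_1=t/4$ and $r_2=t-A$.\qed

\subsection{Proof of Proposition~\ref{amp}}\label{volterra}

For $t,r>0$ let
\[
\mu(t,r)=\limsup_{h\to t_*}|\psi(ht,hr)| .
\]
This function is bounded, measurable, and homogeneous of degree $0$. We must show
that it vanishes.

Integrate $(\p_t-\p_r)w=q$ along the incoming ray from $(0,t+r)$ to $(t,r)$, and
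insert~\eqref{q1} or~\eqref{q2}. This gives, first for almost every $r$ and then
by continuity for every $r$,
\begin{align}
w(t,r)&=w_0(t+r)+\frac12\int_{r-t}^{r+t}q_0+\frac12\iint_{\Delta(t,r)}G
\qquad\text{if }r>t,\label{w1}\\
w(t,r)&=w_0(t+r)+\frac12\int_{-t-r}^{t-r}g-\frac12\iint_{\Omega(t,r)}G.\label{w2}
\end{align}
Here $\Delta$ is the backward characteristic triangle and $\Omega$ is an outgoing
half-strip:
\begin{align*}
\Delta(t,r)&=\{(\s,\rho):0\le\s\le t,\ |\rho-r|\le t-\s\},\\
\Omega(t,r)&=\{(\s,\rho):-t-r\le\s-\rho\le t-r,\ \s+\rho\ge t+r\}.
\end{align*}
Note that $\rho\ge r$ on $\Omega(t,r)$. The function $\rho^{-3/2}$ is integrable
on both sets.

For $\phi\in L^2(\R)$ and fixed $a>0$,
\begin{equation}\label{scale}
h^{-1/2}\int_{-ha}^{ha}|\phi|\to0\quad\text{both as $h\to0$ and as $h\to\infty$}.
\end{equation}
Indeed, the left side is at most $(2a)^{1/2}\|\phi\|_{L^2}$, and the claim is clear
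for bounded $\phi$ with compact support.

Now evaluate~\eqref{w1} and~\eqref{w2} at $(ht,hr)$ and divide by $h^{1/2}$. The
left side becomes $r^{1/2}\psi(ht,hr)$. By~\eqref{scale} and~\eqref{inv}, the terms
containing $w_0$, $q_0$ and $g$ tend to $0$. By~\eqref{G} and Fatou's lemma we are
left with
\begin{equation}\label{volt}
\mu(t,r)\le Cr^{-1/2}\iint_{\Sigma}\rho^{-3/2}\mu(\s,\rho)\,d\s\,d\rho ,
\end{equation}
where $\Sigma=\Delta(t,r)$ if $r>t$, and $\Sigma=\Omega(t,r)$ if $r\le t$. We apply
Gronwall's inequality once in each region. Fix $\delta>0$.

\emph{Outside the cone.} Let $m(t)=\sup_{r\ge t+\delta}\mu(t,r)$. It is bounded,
and nondecreasing by homogeneity. If $r\ge t+\delta$, then $\rho\ge\s+\delta$ on
$\Delta(t,r)$, so~\eqref{volt} gives
\[
m(t)\le\frac C\delta\int_0^tm(\s)\,d\s .
\]
Hence $m=0$. As $\delta$ is arbitrary, $\mu(t,r)=0$ for all $r>t$.

\emph{Inside the cone.} For $x\ge0$ let $m(x)=\sup_{r\ge\delta}\mu(r+x,r)$. This
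too is bounded, and nondecreasing for $x>0$. By the previous case, only the part
$0\le\s-\rho\le x$ of $\Omega(r+x,r)$ contributes to~\eqref{volt}. On that part
$\rho\ge r\ge\delta$, so
\[
m(x)\le C\delta^{-1/2}\int_0^xm(x')\,dx'\int_\delta^\infty\rho^{-3/2}\,d\rho
\le\frac C\delta\int_0^xm(x')\,dx' .
\]
Again $m=0$, and thus $\mu(t,r)=0$ for all $r\le t$.\qed

\section{Proofs of Theorem~\ref{bu} and Theorem~\ref{gl}}\label{seq}

It remains to analyze $\vec b(t)$. We first choose the times, and then extract
the bubbles.

\subsection{Choice of the times}

\begin{lem}\label{mean}
For each fixed $k$,
\[
\frac1T\sup_{T\le t'\le t''\le2T}\Big|\int_{t'}^{t''}F_k(t)\,dt\Big|\to0
\quad\text{as }T\to t_* .
\]
\end{lem}

\begin{proof}
Integrate Lemma~\ref{vir} with $R=\alpha T$, where $0<\alpha<1/4$. By
Theorem~\ref{main ext}(a), the quantity above is at most $Ck\alpha+o(1)$. Now let
$\alpha\to0$.
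\end{proof}

\begin{lem}\label{times}
There are times $t_n\to t_*$ such that $\|b_1(t_n)\|_2\to0$ and
\begin{gather}
\sup_{0<\s\le t_n/3}\frac1\s\int_{t_n}^{t_n+\s}\|b_1(t)\|_2^2\,dt\to0,\label{kin}\\
\limsup_{n\to\infty}\big(\|\na b_0(t_n)\|_2^2-\|b_0(t_n)\|_4^4\big)\le0.\label{K}
\end{gather}
\end{lem}

\begin{proof}
By Lemma~\ref{mean} we can choose $T_n\to t_*$ so that
$|\int_{T_n}^tF_n|\le T_n/(2n)$ for all $t\in[T_n,2T_n]$. Let $t_n$ maximize
\[
\Phi(t)=\int_{T_n}^t\Big(F_n(\tau)-\frac1n\Big)d\tau\qquad\text{on }[T_n,2T_n].
\]
Since $\Phi(T_n)=0$ and $\Phi(t)<0$ for $t>3T_n/2$, we have $t_n\le3T_n/2$.
Maximality then gives
\[
\frac1\s\int_{t_n}^{t_n+\s}F_n\le\frac1n\qquad\text{for }0<\s\le t_n/3 .
\]
As $F_n\ge(n-1)\|b_1\|_2^2-C$, this proves~\eqref{kin}. Letting $\s\to0$ yields
$F_n(t_n)\le1/n$, which implies the other two assertions.
\end{proof}

\subsection{Extraction of the bubbles}

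We pass to subsequences of $(t_n)$ without changing notation.

\begin{lem}\label{limit}
If $\la_nb_0(t_n,\la_n\cdot)\rightharpoonup U\ne0$ weakly in $\dot H^1$, then
$\la_n\ll t_n$ and $U=\pm W_\la$ for some $\la>0$.
\end{lem}

\begin{proof}
If $\la_n/t_n$ were bounded below along a subsequence,
Theorem~\ref{main ext}(a) would give $U=0$. So $\la_n\ll t_n$.

Consider the solutions $u_n(\s,x)=\la_nu(t_n+\la_n\s,\la_nx)$ for $0\le\s\le1$. Fix
a ball $B\subset\R^4$. For large $n$, $u_n(0)$ agrees on $B$ with
$\la_nb_0(t_n,\la_n\cdot)$, so $u_n(0)\to U$ in $L^2(B)$ by Rellich's theorem.
By~\eqref{kin},
\[
\int_0^1\|\p_\s u_n\|^2_{L^2(B)}\,d\s
\le\frac1{\la_n}\int_{t_n}^{t_n+\la_n}\|b_1\|_2^2\,dt\to0 .
\]
Hence $u_n(\s)\to U$ in $L^2(B)$ uniformly in $\s$. The same holds in $L^3(B)$,
because $u_n$ is bounded in $L^4$. Passing to the limit in~\eqref{nlw} gives
$-\Delta U=U^3$, and Lemma~\ref{stat} applies.
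\end{proof}

\begin{prop}\label{bubbles}
Along a subsequence, there are $J_0\ge0$, signs $\io_j$, and scales
$\la_{1,n}\ll\dots\ll\la_{J_0,n}\ll t_n$ such that
\[
\vec b(t_n)=\sum_{j=1}^{J_0}(\io_jW_{\la_{j,n}},0)+o_\HH(1).
\]
\end{prop}

\begin{proof}
Let $\varphi_n(s)=e^sb_0(t_n,e^s)$, which is bounded in $H^1(\R)$ by~\eqref{log}.
Suppose that for some $J\ge0$ we have written
\[
\varphi_n=\sum_{j=1}^J\io_jQ(\cdot-s_{j,n})+h_n ,
\]
where $|s_{i,n}-s_{j,n}|\to\infty$ for $i\ne j$, and
$h_n(\cdot+s_{j,n})\rightharpoonup0$ in $H^1(\R)$ for each $j$. This is trivially
possible for $J=0$. Then
\begin{equation}\label{pyth}
\|\varphi_n\|_{H^1}^2=JN+\|h_n\|_{H^1}^2+o(1).
\end{equation}

Weak convergence in $H^1(\R)$ implies locally uniform convergence. So if
$\|h_n\|_{L^\infty}\not\to0$, then along a subsequence there are points $s_n$ with
$h_n(\cdot+s_n)\rightharpoonup h\ne0$, and necessarily $|s_n-s_{j,n}|\to\infty$ for
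every $j$. Thus $\varphi_n(\cdot+s_n)\rightharpoonup h$ as well. By
Lemma~\ref{limit}, $h$ is a translate of $\pm Q$, and subtracting it gives a
decomposition with $J+1$ terms.

By~\eqref{pyth}, this process stops at some $J=J_0$. At that stage
$\|h_n\|_{L^4}^4\le\|h_n\|_{L^\infty}^2\|h_n\|_{L^2}^2\to0$, and so
$\|\varphi_n\|_{L^4}^4\to J_0N$. Subtracting this from~\eqref{pyth} and
using~\eqref{K}, we find $\|h_n\|_{H^1}\to0$. Set $\la_{j,n}=e^{s_{j,n}}$.
Lemma~\ref{limit} gives $\la_{j,n}\ll t_n$, and a last extraction allows us to put
the scales in order. Finally, $b_1(t_n)\to0$ by Lemma~\ref{times}.
\end{proof}

\subsection{Conclusion}

Proposition~\ref{bubbles} and parts (b) and (c) of Theorem~\ref{main ext} give the
decompositions in Theorems~\ref{bu} and~\ref{gl}. Because the scales separate,
\begin{equation}\label{J0}
\|\na b_0(t_n)\|_2^2\to J_0N,\qquad
E_*=\lim_{n\to\infty}E(\vec b(t_n))=J_0E(W,0).
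\end{equation}
The statements about energy now follow from Theorem~\ref{main ext}.

Suppose finally that $t_*=0$ and $J_0=0$. Then $\vec u(t_n)\to(v_0,v_1)$ in $\HH$,
so the solutions with data $\vec u(t_n)$ exist for a time independent of $n$. This
continues $\vec u$ past $t=0$, a contradiction. Hence $J_0\ge1$ in the blow-up
case.\qed

\section{Type-II solutions below $2\|\na W\|_{L^2}^2$}\label{one}

We now prove Theorems~\ref{bu2} and~\ref{gl2}. By Theorem~\ref{main ext}(a)
and~\eqref{J0}, we have $\|\na u(t_n)\|^2_{L^2(r<t_n/4)}\to J_0N$. So the hypothesis
of either theorem forces $J_0\le1$. In view of Theorem~\ref{main ext}, it suffices
to prove the following.

\begin{prop}\label{cont}
If $J_0=0$, then $\vec b(t)\to0$ in $\HH$ as $t\to t_*$. If $J_0=1$, there are a sign
$\io$ and a positive function $\la(t)=o(t)$ with
$\vec b(t)-(\io W_{\la(t)},0)\to0$ in $\HH$.
\end{prop}

Suppose first that $J_0=0$, and let $x(t)=\|\na b_0(t)\|_2^2$. By the sharp Sobolev
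inequality,
\[
4E(\vec b(t))\ge2\|b_1(t)\|_2^2+x(t)\big(2-x(t)/N\big).
\]
The left side tends to $0$, so $x(t)\ne N$ near $t_*$. As $x$ is continuous and
$x(t_n)\to0$, we have $x(t)<N$ near $t_*$. Then
$\|\vec b(t)\|_\HH^2\le4E(\vec b(t))\to0$.

From now on $J_0=1$. Define the continuous functions
\[
y(t)=\|\na b_0(t)\|_2^2-N,\qquad \nu(t)=4E(\vec b(t))-N .
\]
By~\eqref{J0}, $y(t_n)\to0$, and $\nu(t)\to0$ as $t\to t_*$. The choice $k=3$ in the
virial identity is the useful one, because
\begin{equation}\label{F3}
F_3=4E(\vec b)-\|\na b_0\|_2^2=\nu-y .
\end{equation}
In Steps 1--3 we show that $y(t)\to0$. Assume instead that
$\limsup_{t\to t_*}|y(t)|>\eta$ for some $\eta\in(0,N/2]$.

\subsection{Step 1: excursions and their scales}

Let $\e\in(0,\eta)$ be small. By continuity, there are intervals $I=[t',t'']$, with
both ends arbitrarily close to $t_*$, such that
\[
|y|\ge\e\ \text{ on }I,\qquad |y(t')|=|y(t'')|=\e,\qquad
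|y(\bar t)|=\eta\ \text{ for some }\bar t\in I .
\]
In particular $y$ has a constant sign on $I$. In Steps 1 and 2, $\e$ is fixed and
the symbol $o$ refers to the limit in which $I$ approaches $t_*$. Constants do not
depend on $\e$ or $I$.

We may assume that $|\nu|\le\e^2$ on $I$. Then $F_3$ has a constant sign on $I$ and
$|F_3|\ge\e/2$, by~\eqref{F3}. Applying Lemma~\ref{mean} on $I\cap[t',2t']$, we
obtain $|I|=o(t')$.

Lemma~\ref{var} gives
\begin{equation}\label{b1}
\|b_1(t)\|_2\le C|y(t)|\qquad\text{for all }t\in I .
\end{equation}
It also gives signs $\io',\io''$ and scales $\la',\la''$ with
\begin{equation}\label{ends}
\|\vec b(t')-(\io'W_{\la'},0)\|_\HH+\|\vec b(t'')-(\io''W_{\la''},0)\|_\HH\le C\e .
\end{equation}
For small $\e$, it follows that $\|\na b_0(t')\|_{L^2(r>\la')}$ is bounded below by
a positive constant. So $\la'=o(t')$ by Theorem~\ref{main ext}(a), and likewise
$\la''=o(t')$. We set
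\[
\la=\max(\la',\la''),\qquad R=2|I|+\la/\e .
\]
Then $R=o(t')$, and we may assume that $8R\le t'$. In particular
$\vec u(t)=\vec b(t)$ for $t\in I$ and $r\le2R$.

\subsection{Step 2: the virial estimate}

We claim that
\begin{equation}\label{inty}
\int_I|y(t)|\,dt\le C\e^{1/2}\la .
\end{equation}
For $t\in I$ we have $t-t'\le R/2$ and $t/2+R/2\le3t'/4$. Lemma~\ref{fsp} therefore
gives
\[
\E_R^{t/2}(t)\le C\,\E_{R/2}^{t'/4}(t')+C\,\E_{t'/4}^{3t'/4}(t')
\le C\big(\e^2+(\la'/R)^2\big)+o(1).
\]
For the first term we used~\eqref{ends}, \eqref{hardy} and
$W+r|W'|\le C(1+r^2)^{-1}$. For the second we used Theorem~\ref{main ext}(a). Since
$\la'\le\e R$, the right side is at most $C\e^2$ once $I$ is close enough to $t_*$.

Let $V=V_{3,R}$. By Lemma~\ref{vir} and~\eqref{F3}, $V'=-y+O(\e^2)$ on $I$. As $y$
has a constant sign and $|y|\ge\e$, for small $\e$ this yields
\[
\int_I|y|\,dt\le2|V(t')|+2|V(t'')| .
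\]
To bound the right side, note that $W_\ell+r|\p_rW_\ell|\le C\ell^{1/2}r^{-3/2}$ for
every $\ell>0$. So by~\eqref{ends} and~\eqref{hardy}, at both ends of $I$,
\[
|V|\le C\|b_1\|_2\,\big\|\,r|\p_rb_0|+|b_0|\,\big\|_{L^2(r<2R)}
\le C\e\big(\e R+(\la R)^{1/2}\big)\le C\e^{3/2}R .
\]
Since $\e|I|\le\int_I|y|$, we conclude that
\[
\int_I|y|\,dt\le C\e^{3/2}|I|+C\e^{1/2}\la
\le C\e^{1/2}\int_I|y|\,dt+C\e^{1/2}\la .
\]
This proves~\eqref{inty} for small $\e$.

\subsection{Step 3: the contradiction}

For each small $\e$, fix one interval $I$ for which the estimates above hold. Let
$\tau$ be an endpoint of $I$ whose scale in~\eqref{ends} is $\la$, and let $\io$ be
the corresponding sign. By~\eqref{b1} and~\eqref{inty},
\[
\|b_0(\bar t)-b_0(\tau)\|_{L^2(r<R)}\le\int_I\|u_t(t)\|_{L^2(r<R)}\,dt
\le C\e^{1/2}\la .
\]
Write $\la b_0(\bar t,\la\,\cdot)=\io W+h_\e$. Rescaling the last bound and
using~\eqref{ends} and~\eqref{hardy}, we get
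\[
\|h_\e\|_{L^2(r<L)}\le C\e^{1/2}+CL\e\qquad\text{for }L\le1/\e .
\]
Now let $\e\to0$. The family $h_\e$ is bounded in $\dot H^1$ and tends to $0$ in
$L^2_{\rm loc}$. Hence $h_\e\rightharpoonup0$ in $\dot H^1$, and
$h_\e^j\rightharpoonup0$ in $L^{4/j}$ for $j=1,2,3$. Expanding the norms gives
\[
y(\bar t)=\|\na h_\e\|_2^2+o(1),\qquad
\|b_0(\bar t)\|_4^4=N+\|h_\e\|_4^4+o(1).
\]
Since $|y(\bar t)|=\eta$, the first identity shows that $y(\bar t)=\eta$ for small
$\e$, and that $\|\na h_\e\|_2^2\to\eta$. The second identity and the sharp Sobolev
inequality then give
\[
\nu(\bar t)\ge2(N+\eta)-\Big(N+\frac{\eta^2}N\Big)-N+o(1)\ge\frac32\eta+o(1).
\]
This contradicts $|\nu(\bar t)|\le\e^2$. Therefore $y(t)\to0$ as $t\to t_*$.

\subsection{Step 4: conclusion}

By Lemma~\ref{var}, the distance from $\vec b(t)$ to the union of the two curves
$\{(W_\la,0):\la>0\}$ and $\{(-W_\la,0):\la>0\}$ tends to $0$. These curves lie at
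distance at least $(2N)^{1/2}$ from each other, because
\[
\int\na W_\la\cdot\na W_\ell=\int W_\la^3W_\ell>0 .
\]
As $\vec b$ is continuous, it approaches only one of them. So there are a fixed
sign $\io$ and scales $\la(t)>0$ with $\vec b(t)-(\io W_{\la(t)},0)\to0$ in $\HH$.
Theorem~\ref{main ext}(a) forces $\la(t)=o(t)$. This proves
Proposition~\ref{cont}, and with it Theorems~\ref{bu2} and~\ref{gl2}.\qed

\end{document}
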